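\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bXi}{\boldsymbol{\Xi}}
\newcommand{\bGa}{\boldsymbol{\Gamma}}
\newcommand{\hU}{\hat{\boldsymbol{U}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\pf}{\noindent\textit{Proof:} }
\newcommand{\eop}{\hfill $\square$ \vskip.2cm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}


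\begin{document}

\title{\bf Completeness of the Sylvester solution formula \\
for the matrix SIT and sine-Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Dimakis, Kanning and M\"uller-Hoissen obtained solutions of the matrix self-induced
transparency (SIT) equations from a Sylvester equation. We prove that their formula,
extended to an arbitrarily prepared medium, is complete. In particular, it describes every
Hermitian pulse that enters an absorbing or amplifying medium exponentially localized and
leaves it decaying faster than any power. Exponential decay can be relaxed to Carleman's
moment condition, which is optimal. We also obtain a sharp bound on the pulse area, and a
characterization of the sine-Gordon multi-solitons by their decay on two parallel
characteristics.
\end{abstract}

\paragraph{1. Introduction.}
The matrix SIT equations
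\begin{align} \label{SIT}
   p_{xy} = (q^2)_y \, , \qquad q_{xy} = q - p_y \, q - q \, p_y \, ,
\end{align}
for $m \times m$ matrices $p,q$, were studied in \cite{DKMH11}, where bidifferential calculus
led to an infinite family of exact solutions. Related families are known for the
sine-Gordon equation \cite{ADM10}, the sharp line Maxwell-Bloch equations \cite{Li24}, and
the first negative AKNS flow and its noncommutative version \cite{MH23,MHY26}. These are
constructions of solutions. In the following we prove a converse (Theorem~\ref{thm:main}):
sufficient decay alone forces a solution to be a member of the family.

The closest result of this kind that we know is due to Li and Miller \cite{LM24}. They treat
scalar pulses that vanish on a half-line and generate neither solitons nor spectral
singularities. They show that an algebraic tail develops in the medium, governed by the first
non-vanishing derivative of the reflection coefficient at the origin. Theorem~\ref{thm:main}
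does not describe the tail, but it identifies \emph{all} exponentially localized pulses that
have none. It holds for every $m$, and it makes no assumption about the support or the
scattering data of the pulse. Section~9 shows that the decay assumptions are optimal.
Sections~10 and 11 deal with the pulse area and with the sine-Gordon equation.

\paragraph{2. The linear system.}
We consider (\ref{SIT}) on a strip $\Sigma = \bbR \times [0,\ell]$, $\ell>0$. In optical
terms, $y$ is the depth in the medium, $-x$ the retarded time, $q(\cdot,0)$ the \emph{input}
and $q(\cdot,\ell)$ the \emph{output}. Solutions are classical, i.e.\
$q, q_y, p_y, (q_y)_x, (p_y)_x$ are continuous, and $p$ is understood up to addition of a
function of $x$. A solution is \emph{Hermitian} if $q$ and $p_y$ are. In terms of
\begin{align*}
   n = \tfrac12 I - p_y \, , \quad
   J = \begin{pmatrix} I & 0 \\ 0 & -I \end{pmatrix} , \quad
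   Q = \begin{pmatrix} 0 & q \\ -q & 0 \end{pmatrix} , \quad
   \rho = \begin{pmatrix} n & -q_y \\ -q_y & -n \end{pmatrix} ,
\end{align*}
we have $Q_y = -\frac12 [J,\rho]$, and (\ref{SIT}) reads $\rho_x = [Q,\rho]$. These two
equations express the compatibility of
\begin{align} \label{lin}
   \Psi_x = ( \tfrac12 \lambda J + Q ) \, \Psi \, , \qquad
   \Psi_y = \lambda^{-1} \rho \, \Psi \, ,
\end{align}
which is the linear system of the dressed bidifferential calculus in \cite{DKMH11}. For a
Hermitian solution $Q$ is anti-Hermitian, so that the spectrum of $\rho$ does not depend on
$x$ and $\rho$ is bounded on $\Sigma$. Choosing $n$ block-diagonal and $q$ block
off-diagonal, we see that Hermitian solutions include those of
\begin{align*}
   u_{xy} = n_1 u + u \, n_2 \, , \qquad (n_1)_x = -(u u^\dagger)_y \, , \qquad
   (n_2)_x = -(u^\dagger u)_y \, ,
\end{align*}
with a complex rectangular matrix $u$ and Hermitian $n_1,n_2$. The complex Maxwell-Bloch
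equations of \cite{LM24} are thus covered.

Let $\nu(y)$ be a continuous Hermitian $m \times m$ matrix function. We say that a solution
\emph{has vacuum} $\nu$ if $\rho$ is bounded on $\Sigma$ and
\begin{align*}
   \rho(x,\cdot) \to \mbox{block-diag}(\nu,-\nu) \quad \mbox{in } L^1(0,\ell)
   \quad \mbox{as } x \to +\infty \; .
\end{align*}
Hence $\nu$ is the state of the medium before the pulse arrives. A medium in its ground
state has $\nu = I/2$, a fully inverted one has $\nu = -I/2$.

The \emph{transfer matrix} $Z(x,y;\lambda)$ is the solution of $Z_y = \lambda^{-1} \rho \, Z$
with $Z = I$ at $y=0$. It is an invertible entire function of $1/\lambda$, and it maps
solutions of the first of (\ref{lin}) on the line $y=0$ to solutions on the line with
coordinate $y$. If the solution has vacuum $\nu$, then Gronwall's inequality shows that, as
$x \to +\infty$,
\begin{align} \label{Z0}
   Z \to Z_0 := \mbox{block-diag}\big( t(\lambda), t(-\lambda) \big) \, , \qquad
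   t_y = \lambda^{-1} \nu \, t \, , \quad t|_{y=0} = I \, ,
\end{align}
locally uniformly in $1/\lambda \in \bbC$. For imaginary $\lambda$, $t$ is unitary.

\paragraph{3. Solutions with an arbitrary vacuum.}
By \emph{data} we mean a constant $\bS \in \mathrm{Mat}(M,M,\bbC)$ whose spectrum
$\sigma(\bS)$ lies in the open right half-plane, together with an $m \times M$ matrix
$\bU(y)$ and an $M \times m$ matrix $\bV(y)$ such that
\begin{align} \label{UV}
   \bU_y = - \nu \, \bU \bS^{-1} \, , \qquad \bV_y = - \bS^{-1} \bV \nu \; .
\end{align}
We allow $M=0$. Let $\bK(y)$ be the unique solution of the Sylvester equation
\begin{align} \label{Sylv}
   \bS \bK + \bK \bS = \bV \bU \, ,
\end{align}
and set $\bXi = e^{-\bS x}$, $\bH = \bK \bXi$. Uniqueness implies
$\bK_y = - \bS^{-1} \bV \nu \, \bU \bS^{-1}$.

The data are \emph{minimal} if no non-zero $\bS$-invariant subspace is contained in
$\ker \bU$, and no proper one contains the range of $\bV$. Applying (\ref{UV}) to right and
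left eigenvectors of $\bS$, we see that this property does not depend on $y$. We recall
\cite{BGK79} that every rational matrix function vanishing at infinity has a minimal
realization $\bU (\bS - \lambda)^{-1} \bV$, that $\sigma(\bS)$ is its set of poles, and that
two minimal realizations are related by a unique similarity transformation. Minimal data
will be called \emph{regular} if $\bK$ and $\bI + \bH^2$ are invertible everywhere on
$\Sigma$.

\begin{proposition} \label{prop:sol}
Let $(p_0)_y = \frac12 I - \nu$. Then
\begin{align} \label{sol}
   q = \bU \bXi \, (\bI + \bH^2)^{-1} \bV \, , \qquad
   p = p_0 - \bU \bXi \bH \, (\bI + \bH^2)^{-1} \bV
\end{align}
solves (\ref{SIT}) wherever the inverse exists. For regular data the solution has vacuum
$\nu$, and $q$ decays exponentially as $|x| \to \infty$, uniformly in $y$.
\end{proposition}
\pf Let $\hU = \bU \bXi$, $\bG_\pm = (\bI \pm \ii \bH)^{-1}$ and $\bW_\pm = \hU \bG_\pm$, so
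that $\bW_\pm \bV = q \pm \ii (p - p_0)$. From $\bH_x = - \bH \bS$ and (\ref{Sylv}) we get
\begin{align*}
   (\bG_\pm)_x = (\bI - \bG_\pm) \bS \bG_\pm \, , \qquad
   \bS \bG_\pm - \bG_\mp \bS = \mp \ii \, \bG_\mp \bV \hU \bG_\pm \, ,
\end{align*}
and therefore $(\bW_\pm)_x = - \hU \bG_+ \bG_- \bS \pm \ii \, q \, \bW_\pm$. Consequently,
\begin{align} \label{psi}
   \psi_\pm(\lambda) := I \mp \ii \, \bW_\pm (\bS - \lambda)^{-1} \bV =: a(\lambda) \mp \ii \, c(\lambda)
\end{align}
satisfies $(\psi_\pm)_x = \pm \ii \, (q \, \psi_\pm + \lambda c)$, which means
\begin{align} \label{ac}
   a_x = q \, c \, , \qquad c_x = - \lambda c - q \, a \; .
\end{align}
In the same way, $\beta_\pm := I \mp \ii \, \hU \bS^{-1} \bG_\pm \bV$ satisfies
$(\beta_\pm)_x = \pm \ii \, \beta_\pm \, q$. Differentiating $\bW_\pm \bV$ with respect to
$y$ yields
\begin{align*}
   n \pm \ii \, q_y = \nu \pm \ii \, (\bW_\pm \bV)_y = \psi_\pm(0) \, \nu \, \beta_\pm \; .
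\end{align*}
Hence $(n \pm \ii q_y)_x = \pm \ii \, [ \, q \, (n \pm \ii q_y) + (n \pm \ii q_y) \, q \, ]$,
and this is (\ref{SIT}). The behavior as $x \to +\infty$ follows from the exponential decay
of $\bXi$. For $x \to -\infty$ we use
$\bW_\pm = \mp \ii \, \bU \bK^{-1} (\bI \mp \ii \bH^{-1})^{-1}$, where
$\bH^{-1} = e^{\bS x} \bK^{-1}$ and its $y$-derivative decay exponentially. \eop

If $\nu = I/2$, then (\ref{sol}) is the formula of \cite[Proposition~2]{DKMH11}, with the
constant matrices $\bU(0), \bV(0), \bK(0)$ and with $e^{-\bS x - \bS^{-1} y}$ in place of
$\bXi$. The extension to general $\nu$ is of the type provided by vectorial binary Darboux
transformations (cf.\ \cite{MH23,MHY26}). Our concern is its converse.

\paragraph{4. Completeness.}
We measure localization by the moments
\begin{align*}
   \mu_k(y) = \int_\bbR |x|^k \, \| q(x,y) \| \, \d x \, , \qquad k = 0,1,2,\ldots \; .
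\end{align*}
We say that $q(\cdot,y)$ \emph{decays rapidly} if all $\mu_k(y)$ are finite. The input
satisfies \emph{Carleman's condition} if it decays rapidly and
\begin{align} \label{Carl}
   \sum_{k \geq 1} \mu_k(0)^{-1/k} = \infty
\end{align}
(which includes the zero input). This holds in case of exponential decay at any rate, and
even if $\| q(x,0) \| \leq C \, e^{- \varepsilon |x| / \log(2+|x|)}$ with some
$\varepsilon>0$.

\begin{theorem} \label{thm:main}
Let $(p,q)$ be a solution of (\ref{SIT}) on $\Sigma$ with vacuum $\nu$, whose input satisfies
Carleman's condition. Assume one of the following. \\
(A) $q(\cdot,y)$ decays rapidly for each $y \in [0,\ell]$, and
$\sigma(\nu(y)) \cap \sigma(-\nu(y)) = \emptyset$ for at least one $y$. \\
(B) The solution is Hermitian, its output decays rapidly, and $\nu(y)$ is (positive or
negative) definite for each $y$. \\
Then $(p,q)$ is given on all of $\Sigma$ by (\ref{sol}) with regular data. The data are
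unique up to a similarity transformation.
\end{theorem}

Together with Proposition~\ref{prop:sol}, this establishes a bijection between these
solutions and similarity classes of regular data (of Hermitian type in case (B), see
section~10). In (A) the solution may be complex, and $\nu$ may be indefinite. In (B) the
pulse is not assumed to be integrable, or even to tend to zero, inside the medium.

The proof occupies sections~5--8. It starts from the essential singularity of (\ref{lin}) at
$\lambda=0$. For the scalar sine-Gordon equation it is well known that this singularity
constrains the scattering data of decaying solutions at the origin \cite{KN78,FT87}.
Comparing scattering data at two times is also a familiar route to uniqueness theorems
\cite{Zhang92}.

\paragraph{5. Jost solutions.}
With $E = e^{\lambda x J/2}$, the matrix $\Psi = \chi E$ solves the first of (\ref{lin}) iff
\begin{align} \label{chi}
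   \chi_x = \tfrac12 \lambda \, [J,\chi] + Q \, \chi \; .
\end{align}
On a line on which $q$ is integrable, and for $\lambda \in \ii \bbR$, let $\chi^\pm$ be the
solutions with $\chi^\pm \to I$ as $x \to \pm\infty$. The scattering matrix
$\Lambda(\lambda)$ is defined by $\chi^+ E = \chi^- E \Lambda$. A single subscript will
denote a block column, a double subscript a block. The Volterra equations for $\chi^\pm$
have the following standard consequences (see e.g.\ \cite{APT04}), which need no reality
condition.

\noindent
(1) $\chi^\pm$, $\Lambda$ and their inverses are bounded and continuous. The convergence
$\chi^\pm \to I$ is uniform in $\lambda$, and $\Lambda \to I$ as
$\lambda \to \pm \ii \infty$. \\
(2) $\chi^-_1$, $\chi^+_2$ and the first block row of $(\chi^+)^{-1}$ extend holomorphically
to $\Re \lambda > 0$, and $\chi^+_1$, $\chi^-_2$ to $\Re \lambda < 0$. The extensions are
continuous on the closed half-plane. They tend to the corresponding part of $I$ as
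$\lambda \to \infty$, and also, uniformly in $\lambda$, as $x$ tends to the end where they
are normalized. \\
(3) With $\tilde{Q} = E^{-1} Q E$,
\begin{align} \label{series}
   \Lambda = \sum_{j \geq 0} (-1)^j \int_{x_1 < \cdots < x_j}
   \tilde{Q}(x_1) \cdots \tilde{Q}(x_j) \, \d x_1 \cdots \d x_j \, ,
\end{align}
and $\Lambda^{-1}$ is given by the same series with the factors reversed and without the
signs.

The $j$-th term of (\ref{series}) depends on $\lambda$ through $e^{\pm \lambda s_j}$, where
$s_j = x_1 - x_2 + \cdots \pm x_j$ and $|s_j| \leq 2 \max_i |x_i|$. Rapid decay therefore
makes $\Lambda^{\pm 1}$ smooth on $\ii \bbR$, with
\begin{align} \label{deriv}
   \| \partial_\lambda^k \Lambda^{\pm 1} \| \leq 2^k \mu_k \, e^{\mu_0} \, , \qquad k \geq 1 \; .
\end{align}
Conjugation with $R = \left( \begin{smallmatrix} 0 & -I \\ I & 0 \end{smallmatrix} \right)$
fixes $Q$ and changes the signs of $J$ and $\rho$. Each of $\chi^\pm, \Lambda, Z, Z_0$ thus
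has the symmetry
\begin{align} \label{sym}
   X(-\lambda) = R \, X(\lambda) \, R^{-1} \; .
\end{align}

The next result compares two lines without using decay in between.

\begin{proposition} \label{prop:B}
Let $\rho$ be bounded, and $q(\cdot,0)$ and $q(\cdot,y)$ integrable. For
$\lambda \in \ii \bbR \setminus \{0\}$ we have
\begin{align} \label{B}
   Z(x,y) \, \chi^\pm(x,0) = \chi^\pm(x,y) \, B_\pm \, ,
\end{align}
with block-diagonal matrices $B_\pm(\lambda) = \lim_{x \to \pm\infty} Z$. Moreover,
$\Pi := \Lambda^{-1} J \Lambda$ satisfies $\Pi(y) = B_+ \, \Pi(0) \, B_+^{-1}$.
\end{proposition}
\pf Both $Z \, \chi^\pm(x,0) E$ and $\chi^\pm(x,y) E$ are fundamental solutions of the same
equation. Hence $Z \, \chi^\pm(x,0) = \chi^\pm(x,y) \, E B_\pm E^{-1}$, with $B_\pm$
independent of $x$ and continuous in $\lambda$. As $x \to \pm\infty$, it follows that
\begin{align*}
   Z_{12}(x,y;\lambda) = e^{\lambda x} \, (B_\pm)_{12}(\lambda) + o(1) \, ,
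\end{align*}
locally uniformly in $\lambda$. Since $\rho$ is bounded, $Z$ is locally Lipschitz in
$\lambda$, uniformly in $x$. Replacing $\lambda$ by $\lambda + \ii \pi / x$ thus changes the
left hand side by $o(1)$, whereas it reverses the sign of $e^{\lambda x}$. So
$(B_\pm)_{12} = 0$, and likewise $(B_\pm)_{21} = 0$. Now $B_\pm$ commutes with $E$, which
gives (\ref{B}) and the limits. Finally, (\ref{B}) implies
$\Lambda(y) = B_- \Lambda(0) B_+^{-1}$, and $B_-$ commutes with $J$. \eop

\paragraph{6. Absence of reflection.}
If the solution has vacuum $\nu$, then $B_+ = Z_0$ by (\ref{Z0}), so that
\begin{align} \label{Pi12}
   \Pi_{12}(y;\lambda) = t(\lambda) \, \Pi_{12}(0;\lambda) \, t(-\lambda)^{-1} \; .
\end{align}
Unlike the reflection coefficient, $\Pi$ remains smooth at a spectral singularity.

\begin{proposition} \label{prop:refl}
Under the assumptions of Theorem~\ref{thm:main}, $\Lambda$ is block-diagonal on each line on
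which $q$ is integrable. On such a line, $\chi^+$ is a rational function of $\lambda$. The
poles of $\chi^+_1$ are cleared by an $x$-independent polynomial whose zeros lie in
$\Re \lambda > 0$.
\end{proposition}
\pf We first show that all derivatives of $\Pi_{12}(0;\lambda)$ vanish at $\lambda=0$.
Otherwise $\Pi_{12}(0;\lambda) = \lambda^k C + O(\lambda^{k+1})$ with $C \neq 0$. Put
$z = 1/\lambda$ and $F(y,z) = t(\lambda) \, C \, t(-\lambda)^{-1}$. This is entire in $z$ and
satisfies
\begin{align} \label{F}
   F_y = z \, (\nu F + F \nu) \, , \qquad F(0,z) = C \; .
\end{align}
For imaginary $z$ we have $\| F \|_2 = \| C \|_2$ in the Hilbert-Schmidt norm. If
$q(\cdot,y)$ decays rapidly, then $\Pi_{12}(y;\cdot)$ is smooth, and it is $O(\lambda^k)$ by
(\ref{Pi12}). Hence $\lambda^{-k} \Pi_{12}(y;\lambda)$ has a limit $C(y)$ at $\lambda=0$, and
\begin{align} \label{Flim}
   F(y,z) \to C(y) \quad \mbox{as } z \to \pm \ii \infty \, , \qquad
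   \| C(y) \|_2 = \| C \|_2 \neq 0 \; .
\end{align}
In case (A) this holds for each $y$. We integrate (\ref{F}) over $[0,y]$, divide by $z$ and
let $z \to \ii \infty$. Dominated convergence gives $\nu \, C(y) + C(y) \, \nu = 0$ for
almost all $y$. But the spectrum condition holds on an interval, and there it forces
$C(y)=0$, a contradiction.

In case (B), (\ref{Flim}) holds for $y=\ell$. Suppose that $\nu \geq \delta I$ with
$\delta>0$ (for negative $\nu$, replace $z$ by $-z$). Then (\ref{F}) implies
$\| F(\ell,z) \|_2 \leq e^{2 \delta \ell \Re z} \| C \|_2$ for $\Re z \leq 0$. Being bounded
in this half-plane, $F(\ell,\cdot)$ is the Poisson integral of its boundary values. By
(\ref{Flim}) it then tends to $C(\ell)$ also as $z \to -\infty$ along the real axis. The
estimate gives $C(\ell)=0$, again a contradiction.

If the input is zero, then $\Lambda(0)=I$. Otherwise the sequence
$\kappa_k = \mu_k(0)/\mu_0(0)$ is log-convex by the Cauchy-Schwarz inequality, so that
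$\kappa_j \kappa_{k-j} \leq \kappa_k$. By (\ref{deriv}) and the Leibniz rule, the $k$-th
derivative of $\Pi(0;\cdot)$ is bounded by $L^{k+1} \kappa_k$, with a constant $L$. According
to the Denjoy-Carleman theorem \cite[Theorem~19.11]{Rudin87}, (\ref{Carl}) means that a
function with such bounds is determined by its derivatives at one point. Hence
$\Pi_{12}(0;\cdot) = 0$, and then $\Pi_{21}(0;\cdot) = 0$ by (\ref{sym}). Now $\Pi_{11}$ and
$\Pi_{22}$ are involutions, continuous in $\lambda$, which tend to $I$ and $-I$ at infinity.
Their traces are integers, hence constant, and so $\Pi(0) = J$. Proposition~\ref{prop:B}
gives $\Pi(y) = J$, i.e.\ $\Lambda(y)$ is block-diagonal.

On $\ii \bbR$ we thus have $\chi^+_1 = \chi^-_1 \Lambda_{11}$, and
$(\Lambda_{11})^{-1} = (\Lambda^{-1})_{11}$ is the product of the first block row of
$(\chi^+)^{-1}$ with $\chi^-_1$. This product is holomorphic in $\Re \lambda > 0$, invertible
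on $\ii \bbR$, and tends to $I$ at infinity. Its determinant has only finitely many zeros. By
Morera's theorem, $\chi^+_1$ extends to a meromorphic function on the Riemann sphere, with
poles bounded by those of $\Lambda_{11}$. The second block column is obtained from
(\ref{sym}). \eop

\paragraph{7. The interior of the medium.}
Let $\Delta(\lambda)$ be the polynomial of Proposition~\ref{prop:refl} for the line $y=0$. On
all of $\Sigma$ we define
\begin{align} \label{chidef}
   \chi := Z \, \chi^+(x,0) \, Z_0^{-1}
   = \begin{pmatrix} a(\lambda) & -c(-\lambda) \\ c(\lambda) & a(-\lambda) \end{pmatrix} ,
\end{align}
where the block form is due to (\ref{sym}). It solves (\ref{chi}), so that $a,c$ satisfy
(\ref{ac}). Furthermore, $\chi = I$ at $\lambda = \infty$, and $\Delta \, \chi_1$ is
holomorphic for $\lambda \neq 0$. At $y=0$, the latter is a polynomial of bounded degree that
converges on $\ii \bbR$ as $x \to +\infty$, hence it converges coefficientwise. Together with
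(\ref{Z0}), this shows that $a \to I$ and $c \to 0$ as $x \to +\infty$, for each $y$, and
locally uniformly where $\lambda \, \Delta(\lambda) \neq 0$.

\begin{proposition} \label{prop:int}
Under the assumptions of Theorem~\ref{thm:main}, the singularity of $\chi$ at $\lambda=0$ is
removable, for all $(x,y) \in \Sigma$. Hence $a$ and $c$ are rational in $\lambda$, with
poles only in $\Re \lambda > 0$.
\end{proposition}
\pf If $q(\cdot,y)$ is integrable, then $\chi = \chi^+$ by (\ref{B}), and
Proposition~\ref{prop:refl} applies. This settles case (A), and the lines $y=0,\ell$ in case
(B).

In case (B), let $v \in \bigwedge^m \bbC^{2m}$ be the exterior product of the columns of
$\chi_1$. Its components are the maximal minors of $\chi_1$, and it satisfies
\begin{align*}
   v_y = \lambda^{-1} \, ( \hat{\rho} - \tr \nu ) \, v \, ,
\end{align*}
where $\hat{\rho}$ is the derivation induced by $\rho$. It is Hermitian, and its eigenvalues
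are the sums of $m$ eigenvalues of $\rho$. The latter are independent of $x$ and continuous
in $y$, so they are those of $\nu$ and $-\nu$. It follows that $\hat{\rho} \leq \tr \nu$ if
$\nu$ is positive, and $\hat{\rho} \geq \tr \nu$ if $\nu$ is negative. For fixed $x$ and
$\lambda$, the derivative
$\partial_y |v|^2 = 2 \Re(\lambda^{-1}) \, \langle v, (\hat{\rho} - \tr \nu) v \rangle$
therefore does not change sign. We conclude that
\begin{align*}
   |v(x,y;\lambda)| \leq \max \{ \, |v(x,0;\lambda)| \, , \, |v(x,\ell;\lambda)| \, \} \; .
\end{align*}
The right hand side is bounded near $\lambda=0$. Hence $v$ is holomorphic on a closed disk
$D$ around $0$, which we choose free of zeros of $\Delta$.

We now fix $y$. One of the components of $v$ is $\det a$. It tends to $1$ as $x \to +\infty$,
uniformly on $\partial D$, and then on $D$ by the maximum principle. So it has no zero in $D$
for $x \geq x_1$, say. By Cramer's rule, the entries of $w = c \, a^{-1}$ are quotients of
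components of $\pm v$ by $\det a$. They are thus holomorphic on $D$, and continuous in
$(x,\lambda)$, for $x \geq x_1$. Since $a_x = q \, w \, a$, the matrix $a(x) \, a(x')^{-1}$
is the propagator of a linear equation with holomorphic coefficients. It is therefore
holomorphic on $D$ for $x,x' \geq x_1$. As $x' \to +\infty$, it converges to $a(x)$ uniformly
on $\partial D$. The Laurent series of $a(x)$ at $0$ thus has no negative powers, and the
same holds for $c = w \, a$. Equation (\ref{ac}) extends the result to all $x$. \eop

\paragraph{8. Reconstruction of the data.}
It remains to pass from the rational function $\chi$ to (\ref{sol}). The use of realization
theory for such a step is standard, see \cite{GKS98,ADM10}.

\vskip.2cm
\noindent
\textit{Proof of Theorem~\ref{thm:main}:}
Let $y=0$, and choose $x_0$ so large that $\chi_{22} = a(-\lambda)$ and $(\chi^{-1})_{11}$
are invertible for $x=x_0$ and $\Re \lambda \geq 0$. By the Schur complement formula,
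$\chi_1 - \chi_2 \, a(-\lambda)^{-1} c(\lambda)$ has the blocks $((\chi^{-1})_{11})^{-1}$ and
$0$, so it is holomorphic in $\Re \lambda > 0$. Let $r_0$ be the sum of the principal parts
of
\begin{align} \label{r0}
   e^{\lambda x_0} \, a(-\lambda)^{-1} c(\lambda)
\end{align}
at its poles in $\Re \lambda > 0$. A minimal realization
$r_0 = \bU(0) (\bS - \lambda)^{-1} \bV(0)$, together with (\ref{UV}), defines minimal data.
We set $r = \bU(y) (\bS - \lambda)^{-1} \bV(y)$ and claim that
\begin{align} \label{res}
   \chi_1 - e^{-\lambda x} \chi_2 \, r \quad \mbox{is holomorphic in } \Re \lambda > 0 \, ,
   \quad \mbox{for all } (x,y) \in \Sigma \; .
\end{align}
This holds at $(x_0,0)$ by construction. It then holds for all $x$ at $y=0$, since
multiplication by $e^{\lambda x/2}$ yields a solution of the first of (\ref{lin}). By
(\ref{chidef}) it holds for all $y$ with $\hat{r} = t(-\lambda) \, r_0 \, t(\lambda)^{-1}$ in
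place of $r$. With $\{ \, , \}$ denoting the anticommutator, we have
\begin{align*}
   \lambda \, \hat{r}_y = - \{ \nu, \hat{r} \} \, , \qquad
   \lambda \, r_y = - \{ \nu, r \} + \{ \nu, \bU \bS^{-1} \bV \} \; .
\end{align*}
Since $r - \hat{r}$ vanishes at $y=0$, it is holomorphic for $\lambda \neq 0$. This proves
(\ref{res}).

In terms of $\psi_\pm = a \mp \ii c$, (\ref{res}) says that
$\psi_\pm(\lambda) \pm \ii \, e^{-\lambda x} \psi_\pm(-\lambda) \, r(\lambda)$ is holomorphic
in $\Re \lambda > 0$. By Proposition~\ref{prop:int}, $\psi_\pm - I$ is the sum of its
principal parts in this half-plane. Hence $\psi_\pm$ has the form (\ref{psi}), with
\begin{align*}
   \bW_\pm := \frac{1}{2 \pi \ii} \oint e^{-\zeta x} \, \psi_\pm(-\zeta) \, \bU \,
   (\zeta - \bS)^{-1} \, \d \zeta \, ,
\end{align*}
where the contour surrounds $\sigma(\bS)$ within the right half-plane. We insert (\ref{psi})
in the integral and use
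\begin{align*}
   (\bS + \zeta)^{-1} \bV \bU (\zeta - \bS)^{-1}
   = \bK (\zeta - \bS)^{-1} - (\bS + \zeta)^{-1} \bK \, ,
\end{align*}
which is (\ref{Sylv}). The result is
\begin{align} \label{W}
   \bW_\pm \, (\bI \pm \ii \bH) = \bU \bXi \; .
\end{align}
If $(\bI \pm \ii \bH) \, e = 0$ for a vector $e$, then $\bU \bXi \, e = 0$ by (\ref{W}), and
(\ref{Sylv}) gives $(\bI \mp \ii \bH) \bS \, e = 0$. The sum of the two kernels is therefore
$\bS$-invariant and contained in $\ker \bU \bXi$, hence in $\ker \bU$. By minimality it is
zero. So $\bI + \bH^2$ is invertible on $\Sigma$, and
\begin{align*}
   c = \bU \bXi \, (\bI + \bH^2)^{-1} (\bS - \lambda)^{-1} \bV \; .
\end{align*}
Letting $\lambda \to \infty$ in the second of (\ref{ac}), we obtain the expression for $q$ in
(\ref{sol}). That for $p$ follows, since $n$ is determined by $n_x = -(q^2)_y$ and the
vacuum.

For fixed $\lambda \in \ii \bbR \setminus \{0\}$, (\ref{chidef}) is bounded in $x$. By
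minimality, the linear map from $\bW$ to the function $\bW (\bS - \lambda)^{-1} \bV$ is
injective, so $\bW_+$ is bounded in $x$. If $\bK e = 0$, then (\ref{W}) gives
$\bU e = \bW_+ e^{\bS x} e$, which tends to $0$ as $x \to -\infty$. Thus $\bU e = 0$, and
$\bK \bS \, e = 0$ by (\ref{Sylv}). Again by minimality, $\ker \bK = 0$. The data are
regular.

Finally, let any regular data for the solution be given. By (\ref{ac}), the functions $a,c$
in (\ref{psi}) form $\chi^+_1$. Reading the derivation of (\ref{W}) backwards, we recover
(\ref{res}). Hence $\bU(0) (\bS - \lambda)^{-1} \bV(0)$ is the sum of the principal parts of
(\ref{r0}), which is determined by the input. Uniqueness of minimal realizations completes
the proof. \eop

\paragraph{9. Optimality of the assumptions.}
Some condition on $\nu$ is needed, and for constant $\nu$ the spectrum condition in (A) is
necessary. Indeed, if it fails, there is a Hermitian $C \neq 0$ with $\nu C + C \nu = 0$.
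Then $q = f(x) \, C$, $n = \nu$ is a solution for any continuous $f$, for example one with
compact support, whereas (\ref{sol}) is analytic in $x$. The decay assumptions cannot be
relaxed either, in the following sense, not even for real scalar solutions.

\begin{proposition} \label{prop:opt}
Let $m=1$ and $\nu = 1/2$. In each of the following cases there is a real solution on
$\Sigma$ with vacuum $\nu$ that does not arise from regular data. \\
(1) Given a positive log-convex sequence with $\kappa_0=1$ and
$\sum_k \kappa_k^{-1/k} < \infty$, we require that $\mu_k(y) \leq L^{k+1} \kappa_k$ for all
$k$ and $y$, with a constant $L$. \\
(2) Given $k_0 \in \mathbb{N}$, we require that $\int e^{|x|} \, |q(x,0)| \, \d x < \infty$
and $\mu_{k_0}(y) < \infty$ for all $y$.
\end{proposition}
\pf For real $q \in L^1(\bbR)$, (\ref{series}) gives
$\Lambda_{21} = \int e^{\lambda x} \cB(q) \, \d x$ with
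$\cB = \cB_1 - \cB_3 + \cB_5 - \cdots$. Here $\cB_j(q)$ is the density of the image under
$s_j$ of the measure $q(x_1) \cdots q(x_j) \, \d x_1 \cdots \d x_j$ on
$\{ x_1 < \cdots < x_j \}$. In particular, $\cB_1(q) = q$. For odd $j$ we have
$x_1 \leq s_j \leq x_j$. For any weight $\omega \geq 0$ that is a non-decreasing function of
$|x|$, it follows that
\begin{align*}
   \| \omega \, (\cB(q) - q) \|_{L^1} \leq ( \cosh \| q \|_{L^1} - 1 ) \, \| \omega \, q \|_{L^1} \; .
\end{align*}
Similarly, $\cB - \mathrm{id}$ has Lipschitz constant at most $\cosh \frac12 - 1 < \frac12$
on the ball $\| q \|_{L^1} \leq \frac12$. For $\| h \|_{L^1} < \frac14$, iteration thus
yields a unique solution of $\cB(q) = h$ in this ball, and
\begin{align} \label{weight}
   \| \omega \, q \|_{L^1} \leq 2 \, \| \omega \, h \|_{L^1} \; .
\end{align}
The map $h \mapsto q$ is $C^1$ by the inverse function theorem, and commutes with
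translations.

Let $b \neq 0$ be a function on $\ii \bbR$ with $b(-\lambda) = \overline{b(\lambda)}$, and
define a real function $h$ by
\begin{align*}
   \int_\bbR e^{\lambda x} \, h(x,y) \, \d x = b(\lambda) \, e^{-y/\lambda} \; .
\end{align*}
Suppose that $h, h_x, h_y$ are continuous functions of $y \in [0,\ell]$ with values in $L^1$,
and that $\| h \|_{L^1} < \frac14$. Then $q = \cB^{-1}(h)$ is $C^1$ in $y$ with values in
$L^1$, and $q_x$ is continuous with values in $L^1$. In particular, $q$ is continuous on
$\Sigma$. We claim that it belongs to a solution of (\ref{SIT}).

By (\ref{series}), $\Lambda_{11}$ is holomorphic in $\Re \lambda < 0$, with
$|\Lambda_{11} - 1| < \frac12$ and $\Lambda_{11}(\infty) = 1$. It is thus determined by its
boundary modulus, which is $(1 - |b|^2)^{1/2}$ since $\Lambda$ is unitary. So it does not
depend on $y$, and (\ref{sym}) gives $\Lambda(y) = Z_0 \Lambda(0) Z_0^{-1}$ with
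$Z_0 = e^{y J/(2\lambda)}$. Let $\Psi = \chi^+ E Z_0 = \chi^- E Z_0 \Lambda(0)$. For
$X = (\chi^-_1, \chi^+_2)$, and also for $X = (\chi^+_1, \chi^-_2)$, the matrix $X E Z_0$
differs from $\Psi$ by an invertible right factor independent of $x$ and $y$. Hence
\begin{align*}
   \lambda \, \Psi_y \Psi^{-1} = \lambda \, X_y X^{-1} + \tfrac12 X J X^{-1} \; .
\end{align*}
The two choices of $X$ have determinants $\Lambda_{11}(-\lambda)$ and
$\Lambda_{11}(\lambda)$, and they are holomorphic in opposite half-planes. By the Volterra
series, they depend in a $C^1$ way on $q \in L^1$, in the supremum norm on the closed
half-plane, and $X(\infty) = I$. The right hand sides therefore combine to an entire function
that is $o(\lambda)$, i.e.\ to a constant $\rho(x,y)$. Letting $\lambda \to 0$ in
$\lambda \Psi_y \Psi^{-1}$, we find $\rho = \frac12 \chi^+ J (\chi^+)^{-1} |_{\lambda=0}$.
This is real, symmetric and traceless, it satisfies $\rho_x = [Q,\rho]$, and it tends to
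$J/2$ as $x \to +\infty$. So $\Psi$ solves (\ref{lin}). Since $\Psi_y$ is $C^1$ in $x$,
Schwarz's theorem shows that $Q_y$ exists and equals $-\frac12 [J,\rho]$. This proves the
claim. As $\Lambda_{21} \neq 0$, Propositions~\ref{prop:sol} and \ref{prop:refl} show that
the solution does not arise from regular data.

In case (1), the Denjoy-Carleman theorem provides $f \neq 0$ with compact support and
$|f^{(k)}| \leq L^{k+1} \kappa_k$ \cite[Theorems~19.10, 19.11]{Rudin87}. Here and below the
value of $L$ may change. After mollification and translation, $f'$ and $f''$ obey such bounds
too, and the support lies in $(0,\infty)$. We take
$b(\ii \xi) = \varepsilon \, ( f(\xi) + \overline{f(-\xi)} )$ with small $\varepsilon>0$. The
sequence $\kappa_k^{-1/k}$ is non-increasing and summable, so that $k! \leq L^{k+1} \kappa_k$.
Since $e^{-y/\lambda}$ is analytic near the support of $b$, the Leibniz rule bounds the
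derivatives of orders $k$ and $k+2$ of $b \, e^{-y/\lambda}$ by $L^{k+1} \kappa_k$, uniformly
in $y$. Hence $(1+x^2) \, |x|^k |h| \leq L^{k+1} \kappa_k$, and (\ref{weight}) applies.

In case (2) we take $b = \varepsilon \, \lambda^{2 k_0 + 6} e^{\lambda^2}$. Then $h(\cdot,0)$
has Gaussian decay. For $j = 0, \pm 1$, the function $\lambda^j b \, e^{-y/\lambda}$ has
$k_0+2$ continuous derivatives on $\ii \bbR$, which depend continuously on $y$ in $L^1$. This
gives the required regularity of $h$ and the bound $h = O(|x|^{-k_0-2})$. Again
(\ref{weight}) applies. \eop

\paragraph{10. Hermitian solutions and their area.}
It is shown in \cite[Proposition~3]{DKMH11} that, for $\nu = I/2$, a Hermitian solution
results if
\begin{align} \label{herm}
   \bS^\dagger \bT = \bT \bS \, , \qquad \bU = \bV^\dagger \bT \, ,
\end{align}
with an invertible Hermitian $\bT$. These conditions are preserved by (\ref{UV}), for any
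$\nu$. They turn out to be necessary, and they make regularity automatic. We write
$|q| = (q^2)^{1/2}$, and $\mathrm{sig} \, \bT$ for the number of positive minus the number of
negative eigenvalues of $\bT$.

\begin{proposition} \label{prop:herm}
Minimal data are regular and determine a Hermitian solution iff they satisfy (\ref{herm}) for
some invertible Hermitian $\bT$. In this case $\bH$ has real spectrum,
$\tr q = -2 \, (\tr \arctan \bH)_x$, and, for every $y$,
\begin{align} \label{area}
   \int_\bbR \tr q \, \d x = \pi \, \mathrm{sig} \, \bT \, , \qquad
   \int_\bbR \tr |q| \, \d x \leq \pi M \; .
\end{align}
Equality holds if $\bT$ is definite, so the bound is sharp for every $M$.
\end{proposition}
\pf If $(\bS,\bU,\bV)$ are regular data for $q$, then
$(\bS^\dagger,\bV^\dagger,\bU^\dagger)$ are regular data for $q^\dagger$. The uniqueness
argument in section~8 used only regularity. For Hermitian $q$ it yields a unique invertible
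$\bT$ that satisfies (\ref{herm}) and $\bU^\dagger = \bT \bV$. Since $\bT^\dagger$ satisfies
the same equations, $\bT$ is Hermitian.

Conversely, assume (\ref{herm}) and fix $y$. The matrix
$\bGa = \int_0^\infty e^{-\bS \tau} \bV \bV^\dagger e^{-\bS^\dagger \tau} \d \tau$ is positive
definite by minimality. It solves $\bS \bGa + \bGa \bS^\dagger = \bV \bV^\dagger$, so that
$\bK = \bGa \bT$. A similarity transformation, which acts on $\bT$ by congruence, achieves
$\bGa = \bI$. Then $\bH = \bT e^{-\bS x}$ is Hermitian and invertible, and the data are
regular. Moreover,
\begin{align*}
   q = \bV^\dagger \bH (\bI + \bH^2)^{-1} \bV \, , \qquad
   p - p_0 = - \bV^\dagger \bH^2 (\bI + \bH^2)^{-1} \bV
\end{align*}
are Hermitian. By Rellich's theorem \cite[Chapter~II, \S 6]{Kato76}, $\bH$ has eigenvalues
$\eta_j$ and orthonormal eigenvectors $e_j$ that are analytic in $x \in \bbR$. Let
$u_j = \bV^\dagger e_j$. From $\bH_x = -\bH \bS$ and $\bS + \bS^\dagger = \bV \bV^\dagger$ we
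obtain
\begin{align*}
   (\eta_j)_x = - \tfrac12 \, \eta_j \, |u_j|^2 \, , \qquad
   q = \sum_{j=1}^M \frac{\eta_j}{1 + \eta_j^2} \, u_j u_j^\dagger \; .
\end{align*}
This gives the formula for $\tr q$, and the triangle inequality for the trace norm gives
\begin{align*}
   \tr |q| \leq \sum_{j=1}^M \frac{|\eta_j| \, |u_j|^2}{1 + \eta_j^2}
   = -2 \sum_{j=1}^M ( \arctan |\eta_j| )_x \; .
\end{align*}
Each $|\eta_j|$ decreases from $\infty$ to $0$, and the signs of the $\eta_j$ are those of
the eigenvalues of $\bT$. Integration yields (\ref{area}). If $\bT$ is definite, the first of
(\ref{area}) forces equality in the second. This case occurs with $\bT = \bI$, a diagonal
$\bS$ with distinct positive entries, and a $\bV$ without zero rows. \eop

The $|\eta_j|$ are the Hankel singular values of $\tau \mapsto \bU e^{-\bS (x+\tau)} \bV$.
The inequality in (\ref{area}) is a nonlinear counterpart of the bound on the $L^1$ norm of
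an impulse response by twice the sum of these values \cite{GCP88}.

\paragraph{11. Localized solutions of the real sine-Gordon equation.}
A real solution of $\theta_{xy} = \sin \theta$ determines a Hermitian solution of (\ref{SIT})
with $m=1$, via $q = -\frac12 \theta_x$ and $n = \frac12 \cos \theta$ \cite{DKMH11}. In this
case the assumption of a vacuum can be dropped, so that all hypotheses refer to the two
boundary lines. The expression (\ref{sG}) below is known to yield solutions (see e.g.\
\cite{ADM10}). Our assertion is that there are no others.

\begin{theorem} \label{thm:sG}
Let $\theta \in C^2(\Sigma)$ be a real solution of $\theta_{xy} = \sin \theta$. Assume that
$\theta_x(\cdot,0)$ satisfies Carleman's condition and that $\theta_x(\cdot,\ell)$ decays
rapidly. Then, on all of $\Sigma$,
\begin{align} \label{sG}
   \theta = k \pi + 4 \tr \arctan \big( \bK \, e^{- \bS x - (-1)^k \bS^{-1} y} \big) \, ,
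\end{align}
with $k \in \mathbb{Z}$ and constant invertible $M \times M$ matrices $\bS,\bK$, $M \geq 0$,
such that $\sigma(\bS)$ lies in the open right half-plane and
$\mathrm{rank}(\bS \bK + \bK \bS) \leq 1$. The matrix in the argument has real spectrum, and
$\int_\bbR |\theta_x| \, \d x \leq 2 \pi M$ for every $y$.
\end{theorem}
\pf We have $\rho = \frac12 \, g J g^{-1}$, where $g$ is the rotation by the angle
$\theta/2$. As functions of $z = 1/\lambda$, the matrices $Z(x,\ell)$ are entire, bounded by
$e^{\ell |z|/2}$, have determinant $1$, and equal $I$ at $z=0$. By Proposition~\ref{prop:B}
they converge for imaginary $z$ to the diagonal matrix $B_+$ as $x \to +\infty$. By Vitali's
theorem, they converge locally uniformly on $\bbC$. The diagonal entries of the limit are
zero-free entire functions of exponential type. Hence $B_+ = e^{\gamma z J}$, and
differentiation at $z=0$ shows that
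\begin{align*}
   \gamma = \lim_{x \to +\infty} \frac12 \int_0^\ell \cos \theta \, \d y \; .
\end{align*}
We now put $x=0$ and let $z \to \ii \infty$. Since $\chi^+$ is continuous at $\lambda=0$,
(\ref{B}) implies $Z(0,\ell) = A_1 e^{\gamma z J} A_0 + o(1)$ with constant matrices
$A_0,A_1$. On the other hand, $Y = e^{-y z J/2} g(0,y)^{-1} Z(0,y) \, g(0,0)$ satisfies
$Y|_{y=0} = I$ and a linear equation in $y$ with an off-diagonal coefficient matrix, whose
entries are $\pm \frac12 \theta_y \, e^{\mp y z}$. The Riemann-Lebesgue lemma, applied to
each term of its Volterra series, gives $Y \to I$. Thus
\begin{align*}
   A_1 \, e^{\gamma z J} A_0 = g(0,\ell) \, e^{\ell z J/2} \, g(0,0)^{-1} + o(1) \; .
\end{align*}
Taking the mean value against $e^{-\ell z/2}$ along the positive imaginary axis, we find
$\gamma = \pm \ell/2$. Consequently $\cos \theta \to \pm 1$, and then $\sin \theta \to 0$, in
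$L^1(0,\ell)$ as $x \to +\infty$. So the solution has vacuum $\nu = \pm \frac12$, and case
(B) of Theorem~\ref{thm:main} applies.

By Proposition~\ref{prop:herm}, $\theta - 4 \tr \arctan \bH$ depends only on $y$. It is
continuous and its cosine is $2\nu$, so it equals $k \pi$ with $(-1)^k = 2 \nu$. Since
$\bK(y) = e^{-\nu \bS^{-1} y} \bK(0) \, e^{-\nu \bS^{-1} y}$, the matrix $\bH$ is similar to
the argument in (\ref{sG}), with $\bK = \bK(0)$. The rank condition follows from
(\ref{Sylv}), and the bound from (\ref{area}). \eop

\end{document}
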